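\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{H}{loa}
\floatname{algorithm}{Algorithm}
\setlist[enumerate]{itemsep=0.1em,topsep=0.3em}
\setlist[itemize]{itemsep=0.1em,topsep=0.3em}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\cross}{\mathrm{cross}}

\title{A Short Proof of the $1.29$-Approximation for\\ Leaf-to-Leaf Tree and Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

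\begin{document}
\maketitle

\begin{abstract}
In the Connectivity Augmentation Problem (CAP), the edge-connectivity of a graph must be raised using as few links as possible from a given set. Cecchetto, Traub, and Zenklusen gave a $1.29$-approximation for leaf-to-leaf instances. Their proof relies on the round-or-cut reduction and the stack analysis behind their $1.393$-approximation for general CAP, and on an inequality checked by computer.

We give a short, self-contained proof of their theorem. We show that Leaf-to-Leaf CAP is exactly a maximum matching problem with one side constraint per minimum cut. In this form, a greedy procedure confines the constraints to parts of constant size, and a rounding in random order replaces the stack analysis. The final algorithm is deterministic, and the only numerical step is to bound a function of one variable.
\end{abstract}

\section{Introduction}

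An instance of the Connectivity Augmentation Problem (CAP) consists of a graph $G=(V,E)$ and a set $L$ of vertex pairs, called \emph{links}. A \emph{solution} is a set of links whose addition raises the edge-connectivity of $G$, and we look for one of minimum cardinality. When $G$ is a tree, this is the Tree Augmentation Problem (TAP). An instance is \emph{leaf-to-leaf} if every endpoint of a link lies in an inclusion-wise minimal minimum cut. For a tree, this says that all links join leaves. Even Leaf-to-Leaf TAP is APX-hard~\cite{KKL04}.

For general CAP, the factor $2$ was first beaten in~\cite{BGJ20}. Building on techniques for TAP~\cite{Adj18,GKZ18}, Cecchetto, Traub, and Zenklusen~\cite{CTZ21} then reached $1.393$, and a recent preprint of Kortsarz~\cite{Kor26} claims $4/3$ for TAP. In the leaf-to-leaf case, Maduel and Nutov~\cite{MN10} obtained $17/12$ for TAP, and Nutov~\cite{Nut21} obtained $5/3$ for CAP. The best factor we know of for both leaf-to-leaf problems is $1.29$, again due to Cecchetto, Traub, and Zenklusen~\cite{CTZ24}.

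The matching algorithm at the center of~\cite{CTZ24} is simple, but on its own it yields the factor $3/2$. Two further steps lead to $1.29$. The first adapts the reduction of~\cite{CTZ21} to $O(1)$-wide instances, which runs the ellipsoid method in a round-or-cut scheme and has to be repaired because it destroys the leaf-to-leaf property. The second imports the stack analysis of~\cite{CTZ21}, whose guarantee depends on a multivariate inequality verified by computer. We show that both steps can be replaced by short direct arguments.

\subsection{Preliminaries}

We assume that the instance has a solution and that $G$ is connected; for disconnected $G$, the problem just asks for a spanning tree on the components. A link \emph{covers} a set if exactly one of its endpoints lies in the set. A \emph{cover} of a set family is a link set that contains, for each member, a link covering it. Solutions are thus the covers of the minimum cuts $X\subseteq V$ of $G$.

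By submodularity, if $X$ and $Y$ are minimum cuts with $X\cap Y\neq\emptyset$ and $X\cup Y\neq V$, then $X\cap Y$ and $X\cup Y$ are minimum cuts. It follows that no minimum cut $X$ splits a minimal minimum cut $A$, as otherwise $A\cap X$ or $V\setminus X$ would be a minimum cut strictly inside $A$. We may therefore pick one vertex in each minimal minimum cut, move all endpoints of links to these vertices, and discard loops and duplicates. We call one of the picked vertices the \emph{root} $r$, and the others \emph{leaves}. Let $T$ be the set of leaves and $n=|T|$. From now on, a \emph{cut} is a member of
\[
\cC=\{X\cap T : X \text{ is a minimum cut of } G \text{ with } r\notin X\}.
\]
Every cut is nonempty, every singleton of $T$ is a cut, and the solutions are the covers of $\cC$. We write $\OPT$ for the minimum size of a solution. Each leaf needs an incident link, so $\OPT\ge n/2$.

Two sets \emph{overlap} if they intersect and neither contains the other. A family is \emph{closed} if, with any two overlapping members $C$ and $D$, it contains $C\cap D$, $C\cup D$, and $C\setminus D$. We use two properties of $\cC$.
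\begin{enumerate}[label=(\alph*)]
\item \emph{The family $\cC$ is closed.} This follows by applying the submodularity statement to $X,Y$ and to $X,V\setminus Y$.
\item \emph{We can efficiently list $\cC$ and order $T$ from left to right so that every cut is an interval.} Indeed, by~\cite{DKL76,Fle99}, one can efficiently compute a cactus $Q$ (a connected multigraph with each edge on exactly one cycle) and a map $\pi\colon V\to V(Q)$ such that the minimum cuts of $G$ are the sets $\pi^{-1}(Y)$ with $|\delta_Q(Y)|=2$. An Euler tour of $Q$ from $\pi(r)$ enters such a set $Y\not\ni\pi(r)$ only once. Hence it suffices to order the leaves $t$ by the first visit to $\pi(t)$. We place $r$ to the left of all leaves.
\end{enumerate}

\subsection{Our results}

We give a new proof of the main theorem of~\cite{CTZ24}.

\begin{theorem}\label{thm:main}
Leaf-to-Leaf CAP, and in particular Leaf-to-Leaf TAP, admits a deterministic polynomial-time $1.29$-approximation algorithm.
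\end{theorem}

Beyond the facts above, the proof uses only that linear programs and maximum weight matching are solvable in polynomial time. As in~\cite{CTZ24}, the running time is a polynomial of very large degree.

We keep the plan of~\cite{CTZ24}, which is to return the better of two solutions on a decomposed instance, and the first of our two algorithms is theirs. The simplification has three sources.
\begin{itemize}
\item We reformulate the problem \emph{exactly} as a matching problem. Its feasible matchings are closed under taking subsets, so shadows, residual instances, and minimality conditions on links are not needed.
\item We decompose along cuts in which few leaves have an outgoing link, whereas~\cite{CTZ21} uses cuts of small LP value. The decomposition can then be computed once, greedily and without an LP.
\item We round a configuration LP in a random order of the parts. This makes the relevant events independent and reduces the analysis to one integral.
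\end{itemize}
Further credit for individual ideas is given where they are used.

\subsection{Overview of the main components}

A \emph{matching} always means a set of disjoint links with both endpoints in $T$. For a cut $C$, let $T_C$ be the set of leaves in $C$ that are incident to a link of $L$ covering $C$. This set is nonempty because a solution exists. For a matching $M$, let $M_C$ be the set of links of $M$ with an endpoint in $T_C$.

\begin{definition}[Safe matching]
A matching $M$ \emph{seals} a cut $C$ if it matches every leaf of $T_C$ to a leaf of $C$. It is \emph{safe} if it seals no cut.
\end{definition}

Subsets of safe matchings are safe, and if $M$ seals $C$, then so does $M_C$. Sealed cuts are relatives of the semi-closed trees used for TAP (see~\cite{KN16}). A link $\ell$ for which $\{\ell\}$ is not safe is called \emph{bad} in~\cite{CTZ24} and \emph{redundant} in~\cite{MN10}.

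The next two lemmas together show that $\OPT=n-\max\{|M| : M\text{ is a safe matching}\}$.

\begin{lemma}\label{lem:exists}
There is a safe matching $M$ with $n-|M|\le\OPT$.
\end{lemma}

\begin{lemma}\label{lem:complete}
Given a closed family $\cF\subseteq\cC$ and a matching $M$, we can efficiently compute a cover of $\cF$ with at most $n-|M|+q$ links. Here $q$ is the maximum number of cuts $C\in\cF$ that are sealed by $M$ and have pairwise disjoint sets $M_C$.
\end{lemma}

At a small cost, we can make the constraints on the matching local.

\begin{theorem}\label{thm:reduction}
Let $k$ be a positive integer. We can efficiently compute a closed family $\cF\subseteq\cC$, a set $S\subseteq T$ with $|S|\le 2n/k$, and a partition of $T$ into \emph{parts} $W_1,\dots,W_p$ of size at most $2k^2$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{it:extend} Any cover of $\cF$ can be efficiently extended to a solution by adding at most $6n/k$ links.
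\item\label{it:local} If a matching $M$ on $T\setminus S$ seals $C\in\cF$, then a single part contains all endpoints of links in $M_C$.
\end{enumerate}
\end{theorem}

We apply this with $k=50000$ and let $L'$ be the set of links with both endpoints in $T\setminus S$. A link of $L'$ is an \emph{in-link} if its endpoints lie in the same part, and a \emph{cross-link} otherwise. For $N\subseteq L'$, we write $N_\inn$ and $N_\cross$ for the links of each type in $N$. We have one algorithm that loses half of the in-links of a safe matching, and one that essentially loses half of its cross-links. Let $\tau=0.0397$.

\begin{lemma}\label{lem:first}
We can efficiently compute a cover $F_1$ of $\cF$ such that $|F_1|\le n-|N_\cross|-\frac12|N_\inn|$ for every safe matching $N\subseteq L'$.
\end{lemma}

\begin{lemma}\label{lem:second}
We can efficiently compute a cover $F_2$ of $\cF$ such that $|F_2|\le n-|N_\inn|-\frac12|N_\cross|+\tau n$ for every safe matching $N\subseteq L'$.
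\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We extend the smaller of $F_1$ and $F_2$ to a solution $F$ by Theorem~\ref{thm:reduction}\,\ref{it:extend}. Let $M$ be as in Lemma~\ref{lem:exists}. The matching $N=M\cap L'$ is safe and has at least $|M|-2n/k$ links. Averaging the bounds of Lemmas~\ref{lem:first} and~\ref{lem:second} and using $|M|\le n/2\le\OPT$, we get
\begin{align*}
|F| &\le n-\frac34|N|+\frac{\tau n}{2}+\frac{6n}{k}
\le \bigl(n-|M|\bigr)+\frac14|M|+\Bigl(\tau+\frac{15}{k}\Bigr)\frac n2\\
&\le\Bigl(\frac54+\tau+\frac{15}{k}\Bigr)\OPT=1.29\cdot\OPT. \qedhere
\end{align*}
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:matchings} proves Lemmas~\ref{lem:exists} and~\ref{lem:complete}, Section~\ref{sec:reduction} proves Theorem~\ref{thm:reduction}, and Section~\ref{sec:algorithms} presents the two algorithms.

\section{Passing between solutions and matchings}\label{sec:matchings}

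\subsection{Extracting a safe matching (proof of Lemma~\ref{lem:exists})}

Let $H$ be an optimal solution. We grow a set $R$ of reached vertices and a matching $M$, starting from $R=\{r\}$ and $M=\emptyset$. While some leaf is not in $R$, choose a maximal cut $C$ disjoint from $R$; one exists because singletons are cuts. Choose a link $\{u,v\}\in H$ with $v\in C$ and $u\notin C$. If $u\notin R$, add the link to $M$. In either case, add $u$ and $v$ to $R$.

Each step uses a new link of $H$. It reaches two new leaves if the link enters $M$, and one otherwise. Hence $n\le |H|+|M|$.

To see that $M$ is safe, take a cut $D$ and consider the first step in which a leaf of $D$ is reached. If $D$ contained both $u$ and $v$, then $C\cup D$ would be a cut that is strictly larger than $C$ and disjoint from $R$ before this step. So $D$ contains exactly one endpoint $t$ of $\{u,v\}$, and $t\in T_D$. A leaf can only be matched in the step in which it is reached. Thus $t$ is unmatched or matched to a leaf outside $D$, and $M$ does not seal $D$.\qed

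\subsection{Turning a matching into a cover (proof of Lemma~\ref{lem:complete})}

We use the classical two-phase greedy method for covering an intersecting family (see Frank~\cite{Fra99}). It takes the place of the directed LP in~\cite{CTZ24}.

Let $\cU_1$ consist of the members of $\cF$ not covered by $M$. As long as $\cU_j\neq\emptyset$, choose a minimal member $C_j$ of $\cU_j$ and set
\[
\cU_{j+1}=\{D\in\cU_j : T_D\cap C_j=\emptyset\}.
\]
Since $C_j\notin\cU_{j+1}$, this ends after choosing some cuts $C_1,\dots,C_m$. A link covering $C\cap D$ or $C\cup D$ covers $C$ or $D$, and both $T_{C\cap D}$ and $T_{C\cup D}$ lie in $T_C\cup T_D$. Hence each $\cU_j$ contains the union and the intersection of any two intersecting members.

We first show that a cover $U$ of $\cU_{j+1}$ extends to a cover of $\cU_j$ with at most one more link. Let $\cD$ be the family of members of $\cU_j$ not covered by $U$, and assume $\cD\neq\emptyset$. For each $D\in\cD$, the set $T_D$ meets $C_j$, so $C_j\subseteq D$ by the minimality of $C_j$. The union $D^*$ of all members of $\cD$ is therefore itself in $\cD$. In particular, some link joins a leaf of $C_j$ to a vertex outside $D^*$, and this link covers all of $\cD$. Applying this for $j=m,\dots,1$ and adding $M$, we obtain a cover of $\cF$ with at most $|M|+m$ links.

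It remains to bound $m$. For $i<j$ we have $T_{C_j}\cap C_i=\emptyset$. Moreover, every link of $M_{C_i}$ lies inside $C_i$, because $M$ does not cover $C_i$. So the sets $T_{C_j}$ are pairwise disjoint, and so are the sets $M_{C_j}$. At most $n-2|M|$ of the sets $T_{C_j}$ contain an unmatched leaf, and the remaining cuts $C_j$ are sealed by $M$. Thus $m\le n-2|M|+q$.\qed

\section{Reducing to parts of constant size}\label{sec:reduction}

Like the reductions in~\cite{Adj18,GKZ18,CTZ21}, ours first covers the heavy cuts and then splits along light ones. Lemmas~\ref{lem:heavy} and~\ref{lem:merge} are counterparts, for the measure $|T_C|$, of the stripe argument and the merging step of~\cite{CTZ21}.

\subsection{Covering heavy cuts and merging}

\begin{lemma}\label{lem:heavy}
We can efficiently find a set $A$ of at most $2n/k$ links that covers every cut $C$ with $|T_C|>2k$.
\end{lemma}

\begin{proof}
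Divide $T$ from left to right into blocks of $k$ consecutive leaves, leaving fewer than $k$ leaves at the end. Among the links with an endpoint in a given block, put into $A$ one that reaches farthest to the left and one that reaches farthest to the right. All but at most $2k$ leaves of a cut $C$ belong to blocks contained in $C$. If $|T_C|>2k$, some link covering $C$ thus has an endpoint in such a block. Then one of the two links chosen for this block covers $C$.
\end{proof}

The next lemma allows us to ignore all cuts that overlap a light cut.

\begin{lemma}\label{lem:merge}
Let $\cF\subseteq\cC$ be closed, let $B\in\cF$, and let $\cF'$ consist of the members of $\cF$ that do not overlap $B$. Then $\cF'$ is closed, and any cover $F$ of $\cF'$ leaves at most $2|T_B|$ members of $\cF$ uncovered.
\end{lemma}

\begin{proof}
Let $C,D\in\cF'$ overlap. If one of them lies inside $B$, then so does the other. Otherwise, each of them contains $B$ or is disjoint from $B$. In both cases, none of $C\cap D$, $C\cup D$, and $C\setminus D$ overlaps $B$. So $\cF'$ is closed.

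A member $D\in\cF$ not covered by $F$ is an interval overlapping $B$. Hence $D\cap T_B$ is a prefix or a suffix of $T_B$, which leaves $2|T_B|$ possibilities. We show that two distinct uncovered members $D$ and $D'$ meet $T_B$ in different sets. We may assume that $Z=D\setminus D'$ is nonempty. The sets $D\cap B$ and $D\setminus B$ belong to $\cF$, and neither contains $D'$, since $D'$ overlaps $B$. Therefore, each of
\[
Z\cap B=(D\cap B)\setminus D' \qquad\text{and}\qquad Z\setminus B=(D\setminus B)\setminus D'
\]
is empty or belongs to $\cF$, and then also to $\cF'$. So some link $\ell\in F$ covers one of these two sets. As $\ell$ covers neither $D$ nor $D'$, both of its endpoints lie in $Z$. It thus joins $Z\cap B$ to $Z\setminus B$, which shows that $Z$ contains a leaf of $T_B$.
\end{proof}

\subsection{Constructing the parts (proof of Theorem~\ref{thm:reduction})}

Let $\cF_0$ be the closed family of cuts not covered by the set $A$ from Lemma~\ref{lem:heavy}. In round $j=1,2,\dots$, call a leaf \emph{fresh} if it lies in none of $B_1,\dots,B_{j-1}$. If some member of $\cF_{j-1}$ has more than $k^2$ fresh leaves, let $B_j$ be a minimal such member, let $R_j$ be its set of fresh leaves, and let $\cF_j$ consist of the members of $\cF_{j-1}$ that do not overlap $B_j$. Otherwise, stop. The number $m$ of completed rounds is at most $n/k^2$. We set
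\[
\cF=\cF_m \qquad\text{and}\qquad S=T_{B_1}\cup\dots\cup T_{B_m}.
\]
By Lemma~\ref{lem:merge}, all families $\cF_j$ are closed. Since $|T_{B_j}|\le 2k$, we have $|S|\le 2n/k$.

Let $B_{m+1}=T\cup\{r\}$, and let $R_{m+1}$ be the set of leaves that are still fresh at the end. The sets $R_1,\dots,R_{m+1}$ partition $T$, and we refine this partition. Fix $j$ and consider the members of $\cF$ that are strictly contained in $B_j$. Each has at most $k^2$ leaves in $R_j$, by the choice of $B_j$ or, for $j=m+1$, by the stopping rule. If $|R_j|\le 2k^2$, we make $R_j$ a part. Otherwise, the maximal ones among these members are pairwise disjoint: the union of two intersecting ones lies in $\cF$, so by maximality it would equal $B_j$, giving $|R_j|\le 2k^2$. Their intersections with $R_j$ become parts, and every other leaf of $R_j$ forms a part by itself. In both cases, the parts have size at most $2k^2$, and
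\begin{equation}\label{eq:onepart}
C\cap R_j \text{ lies in a single part for every } C\in\cF \text{ with } C\subsetneq B_j.
\end{equation}

For~\ref{it:extend}, Lemma~\ref{lem:merge} shows that a cover of $\cF_j$ extends to a cover of $\cF_{j-1}$ with at most $4k$ more links, one per uncovered cut. Doing this for $j=m,\dots,1$ and adding $A$ costs at most $4km+2n/k\le 6n/k$ links.

For~\ref{it:local}, let a matching $M$ on $T\setminus S$ seal $C\in\cF$. All leaves of $T_C$ are matched, so $T_C\cap S=\emptyset$. Let $j$ be the smallest index with $C\subseteq B_j$. Then $C\neq B_j$, because $T_C$ is nonempty and avoids $S$. For $i<j$, the set $B_i$ is disjoint from $C$ or contained in $C$. In the second case, $T_C\cap B_i\subseteq T_{B_i}\subseteq S$. So $T_C\cap B_i=\emptyset$ in both cases. Moreover, no link of $M$ covers $B_i$, since $M$ avoids $T_{B_i}$. Hence the links of $M_C$, which lie inside $C$, avoid $B_1,\dots,B_{j-1}$. They thus lie in $C\cap R_j$, and~\eqref{eq:onepart} applies.\qed

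\section{Computing two complementary matchings}\label{sec:algorithms}

\subsection{Favoring cross-links (proof of Lemma~\ref{lem:first})}

Following~\cite{CTZ24}, we compute a matching $M\subseteq L'$ without bad links that maximizes $|M_\cross|+\frac12|M_\inn|$. Every safe matching $N\subseteq L'$ is a candidate. If $M$ seals $C\in\cF$, then $M_C$ has at least two links, because a single one would be bad. By Theorem~\ref{thm:reduction}\,\ref{it:local}, they are in-links. So Lemma~\ref{lem:complete} applies with $q\le\frac12|M_\inn|$ and gives a cover of size at most
\[
n-|M_\cross|-\tfrac12|M_\inn|\;\le\; n-|N_\cross|-\tfrac12|N_\inn|. \tag*{\qed}
\]

\subsection{Favoring in-links (proof of Lemma~\ref{lem:second})}

We use a configuration LP, sample from it independently in each part, and then save on cross-links. This scheme goes back to~\cite{GKZ18} and also underlies the stack analysis~\cite{CTZ21}. The random times that we add to it are a standard tool in contention resolution for matchings (see, e.g.,~\cite{MM23}).

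Let $\cK_i$ be the set of safe matchings $K\subseteq L'$ in which every link has an endpoint in $W_i$. Such a matching has at most $2k^2$ links, so we can list $\cK_i$ and solve the following LP in polynomial time:
\begin{equation}\label{eq:lp}
\begin{aligned}
\max\quad & x(L'_\inn)+\tfrac12\, x(L'_\cross)\\
\text{s.t.}\quad & \textstyle\sum_{K\in\cK_i} z_{i,K}=1 && \text{for all } i,\\
& \textstyle\sum_{K\in\cK_i:\,\ell\in K} z_{i,K}=x_\ell && \text{for all } i \text{ and all } \ell\in L' \text{ with an endpoint in } W_i,\\
& z\ge 0.
\end{aligned}
\end{equation}
Every safe matching $N\subseteq L'$ yields an integral solution of value $|N_\inn|+\frac12|N_\cross|$. We round an optimal solution $(x,z)$ by Algorithm~\ref{alg:round}.

\begin{algorithm}
\caption{Rounding in random order}\label{alg:round}
\begin{enumerate}[label=(\arabic*)]
\item For each part $W_i$, draw $K_i\in\cK_i$ from the distribution $z_i$ and a time $s_i\in[0,1]$ uniformly, all independently. A leaf $v\in W_i$ is \emph{active} if $K_i$ contains a cross-link $\{v,w\}$. In this case, $v$ \emph{points to} $w$.
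\item An active leaf is a \emph{sender} if it points to an active leaf in an earlier part, and a \emph{receiver} otherwise. A receiver is \emph{served} if some leaf in a later part points to it.
\item Return the set $M$ consisting of the in-links of $K_1,\dots,K_p$ and, for each served receiver $v$, one link $\{u,v\}$ such that $u$ lies in a later part and points to $v$.
\end{enumerate}
\end{algorithm}

The leaf $u$ in the last step is a sender and points to no other leaf. So the cross-links of $M$ are disjoint. Their endpoints are active, unlike those of the in-links of $M$, and hence $M$ is a matching. The links of $M$ inside $W_i$ form a subset of the safe matching $K_i$. By Theorem~\ref{thm:reduction}\,\ref{it:local}, $M$ therefore seals no member of $\cF$, and Lemma~\ref{lem:complete} gives a cover $F_2$ of $\cF$ with $|F_2|\le n-|M|$. It now suffices to find an outcome with
\begin{equation}\label{eq:goal}
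|M|\;\ge\; x(L'_\inn)+\tfrac12\,x(L'_\cross)-\tau n.
\end{equation}
We have $\mathbb{E}[|M_\inn|]=x(L'_\inn)$, so the next lemma shows that~\eqref{eq:goal} holds in expectation.

\begin{lemma}\label{lem:served}
The expected number of served receivers is at least $\frac12\,x(L'_\cross)-\tau n$.
\end{lemma}

\begin{proof}
For a cross-link $\{v,w\}$, the leaf $v$ points to $w$ with probability $x_{vw}$. Let $\lambda_v\in[0,1]$ be the sum of these probabilities over $w$, which is the probability that $v$ is active. Note that $\sum_{v\in T}\lambda_v=2x(L'_\cross)$.

Fix $v\in W_i$, and condition on $s_i=s$ and on $v$ pointing to $w\in W_j$. Then $v$ is a sender exactly if $s_j<s$ and $w$ is active. This event depends only on the draws for $W_j$ and has probability $a=s\lambda_w$. For $h\neq i$, let $E_h$ be the event that $s_h>s$ and some leaf of $W_h$ points to $v$, and let $b_h$ be its probability. As $K_h$ is a matching, at most one leaf of $W_h$ points to $v$. Therefore $\sum_{h\ne i} b_h=(1-s)\lambda_v$. The events $E_h$ depend on different parts, and $E_j$ cannot occur if $v$ is a sender. The conditional probability that $v$ is a served receiver is thus
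\begin{equation}\label{eq:prob}
(1-a)-(1-a-b_j)\prod_{h\neq i,j}(1-b_h)\;\ge\;(1-a)\Bigl(1-\prod_{h\neq i}(1-b_h)\Bigr)\;\ge\; f_s(\lambda_w)\,g_s(\lambda_v),
\end{equation}
where $f_s(\lambda)=1-s\lambda$ and $g_s(\lambda)=1-e^{-(1-s)\lambda}$. Since $f_s$ is nonincreasing and $g_s$ is nondecreasing,
\[
f_s(\lambda_w)g_s(\lambda_v)+f_s(\lambda_v)g_s(\lambda_w)\;\ge\; f_s(\lambda_v)g_s(\lambda_v)+f_s(\lambda_w)g_s(\lambda_w).
\]
We multiply this by $x_{vw}$, sum over all cross-links, and integrate over $s$. The expected number of served receivers is then at least $\sum_{v\in T}\psi(\lambda_v)$, where
\[
\psi(\lambda)=\lambda\int_0^1(1-s\lambda)\bigl(1-e^{-(1-s)\lambda}\bigr)\,ds=2\lambda-\frac{\lambda^2}{2}-2+2e^{-\lambda}.
\]

It remains to check that $\varphi(\lambda)=\psi(\lambda)-\lambda/4$ is at least $-\tau$ on $[0,1]$. As $\varphi''(\lambda)=2e^{-\lambda}-1$, the function $\varphi$ is convex on $[0,\ln 2]$ and concave on $[\ln 2,1]$. From $2e^{-3/8}=1.37457\ldots$ we get
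\[
\varphi(\tfrac38)=2e^{-3/8}-\tfrac{181}{128}>-0.0395
\qquad\text{and}\qquad
\varphi'(\tfrac38)=\tfrac{11}{8}-2e^{-3/8}\in(0,\,0.0005).
\]
The tangent at $\frac38$ shows that $\varphi>-0.0395-\frac38\cdot 0.0005>-\tau$ on $[0,\ln 2]$. Since also $\varphi(1)=\frac2e-\frac34>-0.015$, concavity extends the bound to $[\ln 2,1]$.
\end{proof}

Finally, we find an outcome satisfying~\eqref{eq:goal} by the method of conditional expectations. The matching depends on the times only through their order. We repeatedly decide which remaining part $W_i$ comes next and what $K_i$ is, maximizing the conditional expectation of $|M|$ over the polynomially many choices. To evaluate this expectation, give the decided parts negative times in the chosen order, and keep the draws for the others as in Algorithm~\ref{alg:round}. The left-hand side of~\eqref{eq:prob} is then still the exact probability that $v$ is served, given $s_i$ and $w$. Here $a$ and the $b_h$ are known rational constants or linear functions of $s_i$. So we only need to integrate polynomials of degree at most $p$, which can be done exactly in polynomial time. This completes the proof of Lemma~\ref{lem:second}, and with it the proof of Theorem~\ref{thm:main}.\qed

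\begin{thebibliography}{GKZ18}

\bibitem[Adj18]{Adj18}
D.~Adjiashvili.
Beating approximation factor two for weighted tree augmentation with bounded costs.
\emph{ACM Transactions on Algorithms}, 15(2), 2018.

\bibitem[BGJ20]{BGJ20}
J.~Byrka, F.~Grandoni, and A.~Jabal Ameli.
Breaching the 2-approximation barrier for connectivity augmentation: a reduction to Steiner tree.
In \emph{Proceedings of STOC}, 2020.

\bibitem[CTZ21]{CTZ21}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Bridging the gap between tree and connectivity augmentation: unified and stronger approaches.
In \emph{Proceedings of STOC}, 2021. Full version: arXiv:2012.00086.

\bibitem[CTZ24]{CTZ24}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Better-than-$4/3$-approximations for leaf-to-leaf tree and connectivity augmentation.
\emph{Mathematical Programming}, 207:515--549, 2024. Our comparisons refer to arXiv:2204.06944.

\bibitem[DKL76]{DKL76}
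E.~A. Dinitz, A.~V. Karzanov, and M.~V. Lomonosov.
On the structure of a family of minimal weighted cuts in a graph.
In \emph{Studies in Discrete Optimization}, pages 290--306. Nauka, 1976.

\bibitem[Fle99]{Fle99}
L.~Fleischer.
Building chain and cactus representations of all minimum cuts from Hao--Orlin in the same asymptotic run time.
\emph{Journal of Algorithms}, 33(1):51--72, 1999.

\bibitem[Fra99]{Fra99}
A.~Frank.
Increasing the rooted-connectivity of a digraph by one.
\emph{Mathematical Programming}, 84:565--576, 1999.

\bibitem[GKZ18]{GKZ18}
F.~Grandoni, C.~Kalaitzis, and R.~Zenklusen.
Improved approximation for tree augmentation: saving by rewiring.
In \emph{Proceedings of STOC}, 2018. arXiv:1804.02242.

\bibitem[KKL04]{KKL04}
G.~Kortsarz, R.~Krauthgamer, and J.~R. Lee.
Hardness of approximation for vertex-connectivity network design problems.
\emph{SIAM Journal on Computing}, 33(3):704--720, 2004.

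\bibitem[KN16]{KN16}
G.~Kortsarz and Z.~Nutov.
A simplified 1.5-approximation algorithm for augmenting edge-connectivity of a graph from 1 to 2.
\emph{ACM Transactions on Algorithms}, 12(2), 2016.

\bibitem[Kor26]{Kor26}
G.~Kortsarz.
A $4/3$ ratio approximation algorithm for the Tree Augmentation Problem by deferred local-ratio and climbing.
arXiv:2601.09219, 2026.

\bibitem[MM23]{MM23}
C.~MacRury and W.~Ma.
Random-order contention resolution via continuous induction: tightness for bipartite matching under vertex arrivals.
arXiv:2310.10101, 2023.

\bibitem[MN10]{MN10}
Y.~Maduel and Z.~Nutov.
Covering a laminar family by leaf to leaf links.
\emph{Discrete Applied Mathematics}, 158(13):1424--1432, 2010.

\bibitem[Nut21]{Nut21}
Z.~Nutov.
Approximation algorithms for connectivity augmentation problems.
In \emph{Proceedings of CSR}, 2021. arXiv:2009.13257.

\end{thebibliography}

\end{document}
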